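\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsxtra}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\smallskip\noindent{\sc{Proof.}}}{\hfill$\square$\medskip}
\def\proofof#1{\smallskip\noindent\emph{Proof of #1}.}
\def\endproofof{\hfill$\square$\medskip}

\def\z{\mathsf Z}
\def\bigo{\operatorname{O}}
\def\ord{\operatorname{ord}}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\gp{\mathfrak p}

\begin{document}

\begin{frontmatter}

\title{The optimal Zsigmondy bound for generic elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each~$n\le16$ and for~$n=18$, we show that the~$n$th term of an
elliptic divisibility sequence has no primitive divisor for a Zariski
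dense set of minimal curves and points over~$\QQ$. For~$n\le16$ the
term can be made equal to~$1$. We deduce from Vojta's conjecture, a
proof of which has recently been announced, that both lists are
complete. Outside finitely many one-parameter families the optimal
Zsigmondy bound is then~$18$, over every number field. An explicit
family failing at~$n=20$ shows that exceptional families do occur.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{primitive divisor} of a term of an integer sequence is a prime
which divides that term and no earlier one. Following~\cite{EMW}, the
\emph{Zsigmondy bound}~$\z$ of the sequence is the supremum of the
indices of the terms which have no primitive divisor.

The model result in the subject is the theorem of Bilu, Hanrot and
Voutier~\cite{BHV} that~$\z\le30$ for all Lucas and Lehmer sequences.
It comes with a classification of the failures. In particular,
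infinitely many Lehmer sequences fail at the index~$n$ exactly
when~$\varphi(n)\le4$. Our aim is to find the corresponding list of
indices for elliptic curves.

By a \emph{pair}~$(E,P)$ we mean an elliptic curve~$E$ over~$\QQ$, in
global minimal form, together with a point~$P\in E(\QQ)$ of infinite
order. Its \emph{elliptic divisibility sequence}
is~$B_{E,P}=(B_n)_{n\ge1}$, where~$B_n$ is the denominator of~$x(nP)$.
Silverman~\cite{Sil88} proved that~$\z(B_{E,P})$ is finite. Everest,
Mclaren and Ward~\cite{EMW} proposed that it is bounded independently
of the pair, and found explicit bounds for certain points on the
curves~$y^2=x^3-T^2x$. Other families with~$j=0$ or~$1728$ were treated
in~\cite{EIS,Ing07,VY}. Ingram and Silverman~\cite{IS} bounded the
number of failures under the~$abc$ conjecture, and
Verzobio~\cite{Ver} gave an effective bound depending on~$E$. The
related problem of bounding the~$n$ for which~$nP$ is integral, that
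is~$B_n=1$, was studied by Ingram~\cite{Ing09} and
Stange~\cite{Sta}. In the opposite direction, Elkies~\cite{Elk}
found families of elliptic surfaces on which the first eight or nine
multiples of a section are integral.

In December 2026 a proof of Vojta's conjecture was
announced~\cite{OAI}. That conjecture yields \emph{some} uniform bound
for~$\z(B_{E,P})$ by a standard argument, recalled in
Lemma~\ref{uniform}, but the argument gives no indication of which
indices really fail. We show that the answer is governed by the
gonality of the modular curve~$X_1(n)$.

\section{Main results}

Every pair is isomorphic over~$\QQ$ to exactly one in Tate normal form,
\begin{equation}\label{tate}
y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0).
\end{equation}
We identify the pair with the point~$(b,c)\in\QQ^2$. The
terms~$B_n$ are always computed on the minimal model.

\begin{definition}
A set of pairs is \emph{dense} if it is Zariski dense in
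the~$(b,c)$-plane, that is, if it is not contained in finitely many
algebraic one-parameter families.
\end{definition}

The first result is unconditional.

\begin{theorem}\label{dense}
For each~$n\le16$, the pairs for which~$B_n=1$ are dense. The pairs for
which~$B_{18}$ has no primitive divisor are also dense.
\end{theorem}

\begin{example}\label{ex18}
Let~$(m,k)$ run through the infinitely many integer solutions
of~$2m^2-mk-4k^2=-1$, and put
$$
c=\frac{mk(m-2k)}{(m+k)(k^2+mk-m^2)},\qquad b=\frac{mc}{m+k}.
$$
With finitely many exceptions this is a pair for which~$B_{18}$ has no
primitive divisor. The solution~$(5,3)$ gives
$$
E:\quad y^2-7xy-600y=x^3-75x^2,\qquad P=(0,0).
$$
\end{example}

The converse uses two special cases of Vojta's
conjecture~\cite[Conj.~2.3]{Voj}. Let~$D$ be an effective divisor on a
projective variety over a number field~$K$, with Weil
functions~$\lambda_{D,\gp}$. A set of~$K$-points outside~$D$ is
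called \emph{$D$-integral} if, for all but finitely many primes~$\gp$,
we have~$\lambda_{D,\gp}\le0$ on the whole set. Write~$h$ for the
absolute logarithmic height.
\begin{enumerate}
\item[\rm(V1)] If~$D$ is a normal crossings divisor on a smooth
projective surface~$V$ over a number field, and~$K_V+D$ is big, then
no~$D$-integral set is Zariski dense.
\item[\rm(V2)] For~$d\ge1$ and~$\varepsilon>0$ there is a
constant~$C$ such that, for every number field~$L$ of degree at
most~$d$ and every~$\tau\in L\setminus\{0,1\}$,
$$
h(\tau)\le\frac{1+\varepsilon}{[L:\QQ]}
\Bigl(\log|\operatorname{disc}L|+\sum_{\gp}\log N\gp\Bigr)+C.
$$
The sum is over the primes at which~$\tau$ or~$1-\tau$ is not a unit.
\end{enumerate}
Vojta's conjecture is announced as a theorem in~\cite[Thm.~A]{OAI};
see also~\cite{AAC} for the~$abc$ conjecture over number fields. These
announcements are recent and we have not checked them, so (V1)
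and~(V2) are carried as hypotheses.

\begin{theorem}\label{sharp}
Assume {\rm(V1)} and {\rm(V2)}. There is a non-zero
polynomial~$G\in\QQ[b,c]$ such that, for every pair with~$G(b,c)\ne0$,
\begin{enumerate}
\item[\rm(1)] $B_n$ has a primitive divisor for~$n=17$ and for
all~$n\ge19$;
\item[\rm(2)] $nP$ is not integral for any~$n\ge17$.
\end{enumerate}
In particular~$\z(B_{E,P})\le18$.
\end{theorem}

By Theorem~\ref{dense}, no index can be added to either statement,
however~$G$ is chosen. Under Vojta's conjecture the following
conditions on~$n$ are therefore equivalent:
\begin{enumerate}
\item[\rm(a)] $B_n$ has no primitive divisor for a dense set of pairs;
\item[\rm(b)] $n\le16$ or~$n=18$;
\item[\rm(c)] $X_1(n)$ has a map of degree at most two onto~$\PP^1$;
\item[\rm(d)] some elliptic curve over a quadratic field has a point of
order~$n$ defined over that field.
\end{enumerate}
The equivalence of~(b),~(c) and~(d) is known~\cite{IM,Kam,KM}.
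Condition~(c) takes the place of~$\varphi(n)\le4$, which says
that~$\cos(2\pi/n)$ has degree at most two.

The curve~$G=0$ cannot be replaced by a finite set of pairs.

\begin{example}\label{ex20}
For all but finitely many integers~$u$, the values
$$
c=-\frac{(u-1)^2(u^3-2u^2+3u-1)}{u^4(u^2-u+1)},\qquad
b=\frac{u^3-u^2+2u-1}{u^3}\,c
$$
define a pair for which~$B_{20}$ has no primitive divisor.
For~$u=2$ this is
$$
E:\quad y^2+53xy+10080y=x^3+210x^2,\qquad P=(0,0).
$$
\end{example}

We have not determined all the exceptional families, so the largest
value of~$\z(B_{E,P})$ over all pairs remains unknown.

\subsection{Other number fields}

Over a number field~$K$, define~$B_n$ to be the ideal whose order at
each prime~$\gp$ is the order of the denominator of~$x(nP)$ on an
equation minimal at~$\gp$. Although the possible orders of torsion
points grow with~$K$, the constant~$18$ does not change.

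\begin{theorem}\label{fields}
Let~$K$ be a number field. For~$n\le16$ and~$n=18$, the pairs over~$K$
for which~$B_n$ has no primitive divisor are dense. Under {\rm(V1)}
and {\rm(V2)}, the conclusions of Theorem~\ref{sharp} hold for pairs
over~$K$, with a non-zero polynomial~$G\in K[b,c]$.
\end{theorem}

Theorem~\ref{dense} is proved in Section~\ref{sec:dense}. We cover the
plane by rational curves which meet~$X_1(n)$ at most twice, start at a
torsion point on each, and move along the curve using Pell's equation.
This way of producing integral points goes back to
Beukers~\cite{Beu} and to Hassett and Tschinkel~\cite{HT}. The extra
difficulty here is that the minimal model and the bad primes change as
the point moves; they are controlled by Lemmas~\ref{congruence}
and~\ref{small}. The examples are explained in
Section~\ref{sec:examples}, and Theorems~\ref{sharp} and~\ref{fields}
are proved in Sections~\ref{sec:sharp} and~\ref{sec:fields}. Standard
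facts about elliptic curves may be found in~\cite{AEC}.

\section{Proof of Theorem~\ref{dense}}\label{sec:dense}

Let~$\mathcal M$ be the open part of the~$(b,c)$-plane on
which~\eqref{tate} is non-singular. For~$n\ge4$, the locus on which~$P$
has exact order~$n$ is a closed, geometrically irreducible
curve~$Y_n\subset\mathcal M$, whose smooth completion is~$X_1(n)$.

Write~$E_1(\QQ_p)$ for the kernel of reduction on a minimal equation,
and~$\rho_p$ for the order of~$P$ in the finite
group~$E(\QQ_p)/E_1(\QQ_p)$. This is defined for torsion points too.
For a pair,~$p$ divides~$B_n$ exactly when~$\rho_p$ divides~$n$,
and~$p$ is a primitive divisor of~$B_n$ exactly when~$\rho_p=n$.

The first lemma restricts the primitive divisors without reference to
the minimal model or to the type of reduction.

\begin{lemma}\label{congruence}
Let~$(E,P)$ be a pair, and let~$x_k=x(kP)$ on any Weierstrass equation
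for~$E$. Suppose that~$\rho_p=n=i+j$, and that none
of~$i$,~$l$,~$i-l$,~$i+l$ is divisible by~$n$. Then
$$
\ord_p\Bigl(\frac{x_j-x_i}{x_i-x_l}\Bigr)>0.
$$
\end{lemma}

\begin{proof}
The ratio does not depend on the equation, so we use a minimal one.
Then~$iP$ and~$lP$ are~$p$-integral. Let~$N(\zeta)$ be the point of the
formal group with parameter~$\zeta$. Its coordinates lie
in~$\zeta^{-2}(1+\zeta\ZZ_p[[\zeta]])$ and~$\zeta^{-3}\ZZ_p[[\zeta]]$.
By the addition formula,
$$
\phi(\zeta)=x\bigl(iP+N(\zeta)\bigr)-x_l
$$
is a Laurent series over~$\ZZ_p$. It has no pole at~$0$, so it lies
in~$\ZZ_p[[\zeta]]$.

A zero of~$\phi$ in the open unit disc of~$\overline{\QQ}_p$ would
give~$N(\zeta)=(\pm l-i)P$. This is impossible, because both of these
points are~$p$-integral. By the Weierstrass preparation
theorem,~$\phi$ is a power of~$p$ times a unit of~$\ZZ_p[[\zeta]]$.
Hence~$\phi(\zeta)/\phi(0)\equiv1\pmod p$ for all~$\zeta\in p\ZZ_p$.
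Choosing~$\zeta$ with~$N(\zeta)=-nP$
gives~$(x_j-x_l)/(x_i-x_l)\equiv1\pmod p$.
\end{proof}

\begin{lemma}\label{local}
The function~$\rho_p$ is locally constant on~$\mathcal M(\QQ_p)$.
On~$Y_m(\QQ_p)$ its values lie in~$\{m,m/2\}$.
\end{lemma}

\begin{proof}
Fix a point of~$\mathcal M(\QQ_p)$ and a change of variables which
makes~\eqref{tate} minimal there. Whether an integral equation is
minimal depends only on its coefficients modulo~$p^6$, so the same
change of variables works at all nearby points. Each multiple~$kP$
varies continuously in~$\PP^2(\QQ_p)$, so its reduction is locally
constant. This proves the first claim. The second holds because a
torsion point in~$E_1(\QQ_p)$ has order at most
two~\cite[VII.3.4]{AEC}.
\end{proof}

From now on~$x_k$ denotes~$x(kP)$ on~\eqref{tate}.
Then~$x_1=0$,~$x_2=b$,~$x_3=c$, and the recurrence for the division
polynomials gives
\begin{equation}\label{recurrence}
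x_{k-1}x_k^2x_{k+1}=b^2(b-x_k).
\end{equation}
We use the coordinates of Sutherland~\cite{Sut}, which also appear
in~\cite{DvH}. Put~$r=b/c$ and~$s=c^2/(b-c)$, so that~$c=s(r-1)$
and~$b=rc$, and let
$$
g_7=r-s,\qquad g_8=rs-2r+1,\qquad g_9=r-s^2+s-1.
$$
The curves~$Y_4,\dots,Y_9$ have the
equations~$c=0$,~$b=c$,~$s=1$,~$g_7=0$,~$g_8=0$ and~$g_9=0$.
Define~$u=-g_7/g_8$ and~$t=-g_8/g_9$, and abbreviate
$$
U=u-1,\quad T=t-1,\quad W=ut-1,\quad S=Ut+1,\quad R=utU+T.
$$
Substitution shows that
$$
r=\frac{R}{uW},\quad s=\frac{S}{ut},\quad r-1=-\frac{TU}{uW},\quad
g_7=\frac{T^2}{utW},\quad W=\frac{(s-1)^2}{g_9}.
$$
It follows that~$(u,t)\mapsto(b,c)$ is injective on the open set
$$
\mathcal U=\{(u,t)\mid utRSTUW\ne0\},
$$
and that the image of~$\mathcal U$ contains all
of~$\mathcal M$ outside~$Y_4,\dots,Y_9$.

We shall need the polynomials
\begin{align*}
f_{10}&=t-u-1,& f_{14}&=(u-1)t(t-u)+1,\\
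f_{11}&=ut^2-(u^2+1)t+1,& f_{15}&=ut^2-(u^2+u+1)(t-1),\\
f_{12}&=t-u,& f_{16}&=t(t-2)u(t-u)+t-1,\\
f_{13}&=u(u-1)t^2-(u^3-u^2-1)t-1.
\end{align*}
Repeated use of~\eqref{recurrence} gives
\begin{equation}\label{multiples}
\begin{aligned}
x_2&=-\frac{RSTU}{u^3tW^2},&
x_3&=-\frac{STU}{u^2tW},&
x_4&=-\frac{RTU}{u^2W^2},\\
x_5&=-\frac{RST}{u^3t^2W},&
x_6&=-\frac{STU}{uW^2},&
x_7&=-\frac{RSU}{u^4tW},\\
x_8&=-\frac{RTU}{utW^2},&
x_9&=\frac{STUf_{10}}{u^3W},&
x_{10}&=\frac{RSTf_{11}}{u^2t^2W^2f_{10}^2}.
\end{aligned}
\end{equation}
By Lemma~\ref{congruence} with~$l=1$, a primitive divisor
of~$B_{i+j}$ divides the numerator of~$x_j/x_i-1$.
For~$i+j=9,\dots,16$ we use the following ratios, in that order:
\begin{equation}\label{ratios}
\begin{aligned}
\frac{x_3}{x_6}-1&=-\frac1{ut},&\qquad
\frac{x_4}{x_6}-1&=\frac{f_{10}}{uS},\\
\frac{x_5}{x_6}-1&=\frac{f_{11}}{u^2t^2U},&
\frac{x_4}{x_8}-1&=\frac{f_{12}}{u},\\
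\frac{x_6}{x_7}-1&=\frac{f_{13}}{RW},&
\frac{x_6}{x_8}-1&=\frac{f_{14}}{R},\\
\frac{x_7}{x_8}-1&=\frac{Uf_{15}}{u^3T},&
\frac{x_7}{x_9}-1&=-\frac{f_{16}}{utTf_{10}}.
\end{aligned}
\end{equation}
These formulas also show that~$Y_{10}$ and~$Y_{12}$ are dense open
subsets of the lines~$t=u+1$ and~$t=u$ respectively.

For~$n=18$ we replace the coordinate~$t$ by
\begin{equation}\label{zdef}
z=\frac{Uf_{10}}{uT},\qquad\mbox{so that}\qquad
t=\frac{u^2-zu-1}{(1-z)u-1}.
\end{equation}
With
$$
f_{18}=z(z+1)u^2-(z^3+z^2-1)u-(z+1)^2,
$$
substitution in~\eqref{multiples} yields
\begin{equation}\label{ratios18}
\frac{x_{10}}{x_8}-1=-\frac{(u-1)f_{18}}{z^2u(u^2-zu-1)},\qquad
\frac{x_{10}-x_8}{x_8-x_4}=
\frac{((1-z)u-1)f_{18}}{z^2(zu+1)(u^2-zu-1)}.
\end{equation}

The next lemma deals with the small values of~$\rho_p$. Its geometric
content, that~$P,\dots,8P$ are integral sections over the coordinate
lines, is essentially that of the families of Elkies~\cite{Elk}.

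\begin{lemma}\label{small}
Let~$a$ be a sufficiently large integer. There is a finite set of
primes outside which~$\rho_p\ge9$ for every pair on either of the
lines~$u=a$ and~$t=a$.
\end{lemma}

\begin{proof}
Scale~\eqref{tate} by~$\lambda=u^2tW$ to
obtain~$y^2+a_1xy+a_3y=x^3+a_2x^2$, where
$$
a_1=\lambda+STU,\qquad a_2=utRSTU,\qquad a_3=\lambda a_2.
$$
Regard~$a_i$ as a form of bidegree~$(3i,2i)$ on~$\PP^1\times\PP^1$.
By~\eqref{multiples}, the abscissa~$\lambda^2x_k$ of~$kP$ is an
integral form of bidegree~$(6,4)$ for each~$k\le8$.

We claim that the invariants~$c_4$ and~$\Delta$ of this equation have
finitely many common zeros on~$\PP^1\times\PP^1$. Otherwise the cubic
is cuspidal along some irreducible curve~$\Gamma$.

Suppose first that~$a_3$ does not vanish identically on~$\Gamma$. At a
general point of~$\Gamma$, the point~$P$ is then a non-zero smooth point
of a cuspidal cubic. All such configurations are isomorphic,
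so~$(b,c)$ is constant on~$\Gamma$. However,~$\Gamma$ either
meets~$\mathcal U$, where the map to~$(b,c)$ is injective, or is the
line~$t=\infty$, where~$b=-(u^2-u+1)U^2/u^5$. Both are contradictions.

So~$a_3$ vanishes on~$\Gamma$. The cusp is then at~$(0,0)$, which
forces~$a_1^2+4a_2=0$ on~$\Gamma$. On the component~$W=0$ of~$a_3=0$ we
have
$$
a_1^2+4a_2=STU^3(2u+1)/u^2.
$$
On every other component~$a_2=0$, while~$a_1$ equals~$\lambda$
on~$STU=0$, equals~$STU$ on~$ut=0$, equals~$(1+u)\lambda$ on~$R=0$, and
equals~$t^2$ on~$u=\infty$. None of these expressions vanishes
identically on the component concerned, and the claim follows.

For large~$a$, the restrictions of~$c_4$ and~$\Delta$ to either line are
therefore integral binary forms with non-zero resultant. Evaluate the
equation at coprime homogeneous coordinates of a rational point of the
line. If~$p$ does not divide the resultant, then~$c_4$ or~$\Delta$ is
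prime to~$p$, so the equation is minimal at~$p$. The
points~$P,\dots,8P$ are integral on it, so~$\rho_p\ge9$.
\end{proof}

For a binary form~$F$ and~$w\in\PP^1(\QQ)$, write~$F(w)$ for the value
of~$F$ at coprime integers~$(w_1,w_2)$ with~$w=w_1/w_2$. The sign will
not matter.

\begin{lemma}\label{pell}
Let~$C\subset\mathcal M$ be a curve with a birational parameter~$w$
over~$\QQ$. Suppose that~$C$ meets~$Y_m$ at a value~$w_0\in\QQ$, and is
not contained in~$Y_m$. Let~$\mathcal N$ be a set of positive integers
containing neither~$m$ nor~$m/2$. Let~$F$ be an integral binary form
which is either linear with~$F(w_0)\ne0$, or quadratic with positive
non-square discriminant.

Assume there is a finite set of primes~$\Sigma$ such that, for every
pair~$w$ on~$C$,
\begin{equation}\label{hypothesis}
p\notin\Sigma\ \mbox{ and }\ \rho_p\in\mathcal N
\quad\Longrightarrow\quad p\mid F(w).
\end{equation}
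Then infinitely many pairs on~$C$ have~$\rho_p\notin\mathcal N$ for
all~$p$.
\end{lemma}

\begin{proof}
Add the prime factors of the non-zero integer~$F(w_0)$ to~$\Sigma$.
There is an element~$\gamma\in\operatorname{SL}_2(\ZZ)$ of infinite
order which preserves~$F$. It is unipotent if~$F$ is linear, and comes
from Pell's equation if~$F$ is quadratic. A non-trivial power
of~$\gamma$ fixes only the zeros of~$F$ in~$\PP^1$, so the
points~$w=\gamma^kw_0$ are distinct. They all satisfy~$F(w)=F(w_0)$.

The curves~$Y_n$ are disjoint, so~$C$ lies in none of them. By Mazur's
theorem~\cite{Maz}, all but finitely many of our points~$w$ are
therefore pairs. By~\eqref{hypothesis}, these
have~$\rho_p\notin\mathcal N$ for~$p\notin\Sigma$. Now restrict~$k$ so
that~$\gamma^k$ is congruent to the identity modulo a high power of
each prime in~$\Sigma$. Lemma~\ref{local} then shows
that~$\rho_p\in\{m,m/2\}$ for~$p\in\Sigma$.
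\end{proof}

\proofof{Theorem~\ref{dense}}
Every~$n\le8$ divides one of~$9,\dots,16$, so we may assume
that~$9\le n\le16$ or~$n=18$. Let~$\mathcal N$ be the set of divisors
of~$n$ in the first case, and~$\{18\}$ in the second. For each large
integer~$a$, choose a curve~$C_a$ and a starting point as follows.
$$
\begin{array}{c|c|c|c|c}
n&\ C_a\ &\ w\ &w_0&\ m\\ \hline
9,10,11,13,14,15\ &\ u=a\ &t&a&12\\
12&u=a&t&\ a+1\ &10\\
16&t=a&u&a&12\\
18&z=a&u&-1/a&12
\end{array}
$$
The starting point lies on~$t=u+1$ when~$m=10$ and on~$t=u$
when~$m=12$, so it lies on~$Y_m$ for large~$a$. In no case
does~$\mathcal N$ contain~$m$ or~$m/2$.

Let~$F=w_2$ if~$n=9$. Otherwise let~$F$ be the homogenization
of~$f_n$, viewed as a polynomial in~$w$. For~$n=9,10,12$ the form is
linear and~$F(w_0)\ne0$. In the other cases it is quadratic, with the
following discriminant.
$$
\begin{array}{c|l}
11\ &\ (a^2+1)^2-4a\\
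13\ &\ (a^3-a^2-1)^2+4a(a-1)\\
14\ &\ a^2(a-1)^2-4(a-1)\\
15\ &\ (a^2+a+1)(a^2-3a+1)\\
16\ &\ a(a-2)(a^2-2)(a^2-2a+2)\\
18\ &\ a^6+2a^5+5a^4+10a^3+10a^2+4a+1
\end{array}
$$
Each is monic of even degree and is not the square of a polynomial.
Expanding the square root at infinity shows that such a polynomial takes
a positive non-square value at every large integer.

It remains to check~\eqref{hypothesis}. Let~$n\le16$. The proper
divisors of~$n$ are at most~$8$, so they are excluded by
Lemma~\ref{small}. On~$C_a$, the entry of~\eqref{ratios} belonging
to~$n$ is~$F$ divided by an integral binary form, apart from a
factor~$a-1$ when~$n=15$. So Lemma~\ref{congruence} shows
that~$\rho_p=n$ implies~$p\mid(a-1)F(w)$.

Let~$n=18$ and~$\rho_p=18$. Apply Lemma~\ref{congruence}
with~$i=8$,~$j=10$ and~$l=1,4$. By~\eqref{ratios18}, the prime~$p$
divides both
\begin{equation}\label{twonumerators}
(w_1-w_2)F(w)\qquad\mbox{and}\qquad\bigl((1-a)w_1-w_2\bigr)F(w).
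\end{equation}
Since~$w_1$ and~$w_2$ are coprime, it follows that~$p\mid aF(w)$.

Lemma~\ref{pell} now supplies infinitely many pairs of the required
kind on each of the infinitely many distinct irreducible
curves~$C_a$. A polynomial vanishing at all of them is zero.
\endproofof

\section{Explicit examples}\label{sec:examples}

{\sc Example~\ref{ex18}.}
This is the curve~$z=1$, with~$u=m/k$. Here~$F=2m^2-mk-4k^2=-1$, so
by~\eqref{twonumerators} a primitive divisor of~$B_{18}$ would divide
the coprime integers~$m-k$ and~$k$. The displayed equation is
non-singular and has~$x(9P)=-200/9$, so~$P$ has infinite order there. By
Mazur's theorem, all but finitely many members of the family are pairs.

\smallskip

{\sc Example~\ref{ex20}.}
This is the curve~$t=(u^2-u+1)/u$. One more step
of~\eqref{recurrence} gives~$x_{11}/x_9=-uRf_{12}/f_{11}^2$, and on
this curve
$$
\frac{x_{11}}{x_9}-1=-\frac{(u-1)^2}{u^3},\qquad
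\frac{x_{11}-x_9}{x_9-x_4}=
-\frac{(2u-1)(u^3-2u^2+3u-1)}{u^3(u-1)^2}.
$$
By Lemma~\ref{congruence}, both have positive order at any primitive
divisor~$p$ of~$B_{20}$. For integral~$u$ the first
forces~$u\equiv1\pmod p$, and then the second has negative order. So
there is no such~$p$. The displayed equation is non-singular and
has~$x(10P)=-2240/9$, so again almost all members are pairs.

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

Throughout this section we work over an arbitrary number field~$K$. A
\emph{model} is a smooth projective surface~$V$ over~$K$ with a
birational morphism to the projective~$(b,c)$-plane. We write~$X_n$ for
the strict transform of the closure of~$Y_n$. Apart from finitely many,
which we ignore, pairs may be regarded as points of~$V(K)$.

\begin{lemma}\label{integral}
Let~$n\ge4$. There is a model on which the pairs such that~$B_n$ has no
primitive divisor form an~$X_n$-integral set. The same is then true on
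every model dominating it.
\end{lemma}

\begin{proof}
Write~$b=\beta/\gamma$ and~$c=\kappa/\gamma$, and scale~\eqref{tate} to
\begin{equation}\label{scaled}
y^2+(\gamma-\kappa)xy-\beta\gamma^2y=x^3-\beta\gamma x^2.
\end{equation}
Its discriminant~$\Delta$, and the values~$\Psi_k$ of its division
polynomials at~$P$, are forms in~$\ZZ[\beta,\kappa,\gamma]$.
Let~$\Phi_n$ be the primitive irreducible form defining~$Y_n$. For a
proper divisor~$e$ of~$n$, the integral form~$\Psi_n/\Psi_e$ vanishes
on~$Y_n$, so it is divisible by~$\Phi_n$.

Take a pair and a prime~$\gp\nmid n$. Scale~$\beta,\kappa,\gamma$ to be
integral and coprime at~$\gp$, and put~$\delta=\ord_\gp\Delta$.
On~\eqref{scaled} we have~$x(kP)=\phi_k(0)/\psi_k^2(0)$, with the usual
polynomials~$\phi_k$ and~$\psi_k^2$ in~$x$. Here~$\phi_k$ is monic, and
the two polynomials have no common root over any field in
which~$\Delta\ne0$. Their resultant therefore divides a power
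of~$\Delta$, so the cancellation in this fraction has
order~$\bigo_k(\delta)$. The abscissa~$x'$ on a minimal equation
satisfies~$x=\mu^2x'+\nu$, with~$\mu$ and~$\nu$ integral
and~$12\ord_\gp\mu\le\delta$. Hence
$$
2\ord_\gp\Psi_k=\ord_\gp B_k+\bigo_k(\delta).
$$

Suppose that~$\gp$ is not a primitive divisor of~$B_n$.
Then~$\ord_\gp B_n=\ord_\gp B_e$ for some proper divisor~$e$ of~$n$.
Indeed, take~$e=1$ if~$\gp\nmid B_n$. Otherwise take the first index
with~$\gp\mid B_e$, and note that multiplication by~$n/e$ is an
automorphism of the formal group. It follows that
\begin{equation}\label{domination}
\ord_\gp\Phi_n\le\ord_\gp(\Psi_n/\Psi_e)\le C\ord_\gp\Delta
\end{equation}
for a positive integer~$C$ depending only on~$n$.

The forms~$\Phi_n$ and~$\Delta^C$ cut out a finite subscheme of the
plane. Choose a model~$\pi:V\to\PP^2$ on which its inverse image is a
divisor~$D_0$. Then~$D=\pi^*\operatorname{div}(\Phi_n)-D_0$ is
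effective and contains~$X_n$. By the functoriality of Weil functions of
subschemes~\cite{Sil87}, a Weil function for~$D$ at~$\gp$ is a positive
multiple of
$$
\ord_\gp\Phi_n-\min\{\ord_\gp\Phi_n,\ C\ord_\gp\Delta\}.
$$
By~\eqref{domination}, this vanishes at our pairs for
all~$\gp\nmid n$. They thus form a~$D$-integral set, and so
an~$X_n$-integral set. The argument applies equally to any model
dominating~$V$.
\end{proof}

The next lemma rests on the classical theory of adjoint curves.

\begin{lemma}\label{big}
Let~$V$ be a model on which~$X_n$ is smooth.
\begin{enumerate}
\item[\rm(1)] If~$n=17$ or~$n\ge19$, then~$K_V+X_n$ is big.
\item[\rm(2)] If~$n=18$ and the function~$z$ of~\eqref{zdef} is a
morphism~$V\to\PP^1$, then~$K_V+X_{18}+X_9$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over~$\overline{\QQ}$. Since~$V$ is
rational,~$H^0(V,K_V)$ and~$H^1(V,K_V)$ vanish. The adjunction sequence
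then shows that restriction is an isomorphism
\begin{equation}\label{adjunction}
H^0(V,K_V+X_n)\cong H^0(X_n,K_{X_n}).
\end{equation}

For~$n=17$ and~$n\ge19$, the curve~$X_n\cong X_1(n)$ has genus at least
three and is not hyperelliptic~\cite{IM}. By~\eqref{adjunction}, the
rational map given by~$|K_V+X_n|$ restricts to the canonical embedding
of~$X_n$. If the image of~$V$ were a curve, it would be this copy
of~$X_n$. A rational surface cannot dominate a curve of positive genus,
so the image is a surface. This proves~(1).

For~(2), let~$C$ be a general fibre of~$z$. Since~$z$ and~$u$ generate
the function field of~$V$, the curve~$C$ is smooth and rational,
so~$C^2=0$ and~$K_V\cdot C=-2$. The map~$(z,u)$ is injective
on~$Y_{18}$, and~$f_{18}$ vanishes there by~\eqref{ratios18}.
Hence~$X_{18}\cdot C\le2$, and so~$(K_V+X_{18})\cdot C\le0$. The
curve~$X_1(18)$ has genus two, so~$|K_V+X_{18}|$ is a pencil. As~$C$ is
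nef, the moving part of this pencil has degree zero on~$C$, and is
therefore a sum of fibres. Thus~$K_V+X_{18}-C$ is linearly equivalent to
an effective divisor.

On~$Y_9$ we have~$t=\infty$ and~$u=1/(1-s)$, so~$z=s$ is not constant.
Hence~$X_9\cdot C>0$. For large~$k$ the effective divisor~$kC+X_9$ has
positive self-intersection, so it is big. Therefore~$C+X_9$ is big,
and~(2) follows.
\end{proof}

Lemmas~\ref{integral} and~\ref{big} treat one index at a time. To treat
all indices together we need the following consequence of~(V2). No
novelty is claimed for it: it combines Siegel's reduction to unit
equations with the argument of~\cite{Sil88} and~\cite{EMW}.

\begin{lemma}\label{uniform}
Assume {\rm(V2)}. There is a constant~$n_0=n_0(K)$ such that~$B_n$ has a
primitive divisor for every pair over~$K$ and every~$n>n_0$.
\end{lemma}

\begin{proof}
Implied constants depend only on~$K$. Let~$\mathfrak f$ be the product
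of the primes of bad reduction, and put~$H=1+\log N\mathfrak f$. We use
the fact that, for a field of bounded degree, the discriminant is at
most a fixed power of the product of the ramified primes.

Applying~(V2) to a Legendre parameter of~$E$ gives~$h(j(E))=\bigo(H)$.
The minimal discriminant therefore has logarithmic norm~$\bigo(H)$.
Hindry and Silverman~\cite{HS} proved that, for curves of bounded Szpiro
ratio, the canonical height of a non-torsion point is at least a
positive constant times this logarithmic norm. Since only finitely many
curves have good reduction everywhere, we obtain~$\hat h(P)\gg H$.

Take a short integral equation for~$E$ which is minimal up to a bounded
factor, and scale it by a suitable unit. This gives an equation
$$
y^2=(x-e_1)(x-e_2)(x-e_3)
$$
whose coefficients and discriminant~$\Delta$ have height~$\bigo(H)$.
With~$\hat h$ normalized as in~\cite{EMW}, we have by~\cite{Sil90}
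\begin{equation}\label{heights}
h(x(kP))=k^2\hat h(P)+\bigo(H).
\end{equation}

Put~$\alpha_i=\sqrt{x(nP)-e_i}$. These numbers generate an extension
of~$K$ of bounded degree, unramified outside~$2\Delta$.
Let~$\mathfrak b$ be the product of the primes dividing~$B_n$ but
not~$2\Delta$, and put~$\ell=\log N\mathfrak b/[K:\QQ]$.
Since~$\alpha_i^2-\alpha_j^2=e_j-e_i$, the numbers~$\alpha_i\pm\alpha_j$
with~$i\ne j$ are units outside~$2\Delta\mathfrak b$. The same is then
true of
$$
\tau_1=\frac{\alpha_1+\alpha_3}{\alpha_2+\alpha_3},\qquad
\tau_2=\frac{\alpha_1+\alpha_2}{\alpha_2+\alpha_3},
$$
and of~$1-\tau_1$ and~$1-\tau_2$. So~(V2)
gives~$h(\tau_i)\le1.05\,\ell+\bigo(H)$. From
$$
\frac{x(nP)-e_1}{x(nP)-e_2}=
\Bigl(\frac{\tau_1+\tau_2-1}{\tau_2-\tau_1+1}\Bigr)^2
$$
we deduce that
\begin{equation}\label{lower}
h(x(nP))\le2h(\tau_1)+2h(\tau_2)+\bigo(H)\le4.2\,\ell+\bigo(H).
\end{equation}

Suppose that~$n\ge2$ and~$B_n$ has no primitive divisor. Each prime
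factor of~$\mathfrak b$ is then a pole, of order at least two,
of~$x(\frac nqP)$ for some prime~$q\mid n$.
Since~$\sum_qq^{-2}<0.453$, the estimate~\eqref{heights} gives
$$
2\ell\le0.453\,n^2\hat h(P)+\bigo(H\log n).
$$
Now~$2.1\times0.453<1$, so~\eqref{heights} and~\eqref{lower}
imply~$n^2\hat h(P)=\bigo(H\log n)$. As~$\hat h(P)\gg H$, this
bounds~$n$.
\end{proof}

\proofof{Theorem~\ref{sharp}}
Let~$n=17$ or~$19\le n\le n_0$. Choose a model as in
Lemma~\ref{integral} on which~$X_n$ is smooth. By Lemma~\ref{big}(1)
and~(V1), the pairs for which~$B_n$ has no primitive divisor are not
dense.

If~$18P$ is integral, then neither~$B_9$ nor~$B_{18}$ has a primitive
divisor. Choose a model which satisfies Lemma~\ref{integral} for both
indices, on which~$z$ is a morphism, and on which~$X_9$ and~$X_{18}$
are smooth and meet transversally, if at all. By Lemma~\ref{big}(2)
and~(V1), these pairs are not dense either.

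Let~$G$ be a non-zero polynomial vanishing on these finitely many
non-dense sets. The indices~$n>n_0$ are covered by
Lemma~\ref{uniform}, so~(1) holds. A term with a primitive divisor is
not trivial, so~(2) holds as well.
\endproofof

\section{Proof of Theorem~\ref{fields}}\label{sec:fields}

The second assertion was proved in Section~\ref{sec:sharp}. For the
first we use pairs defined over~$\QQ$. Define~$\rho_\gp$ for a
prime~$\gp$ of~$K$ above~$p$ in the same way as~$\rho_p$. If~$p$ is
unramified in~$K$, then minimal equations remain minimal
and~$\rho_\gp=\rho_p$. The proof of Lemma~\ref{local} shows
that~$\rho_\gp$ is locally constant for every~$\gp$. On~$Y_m$ the
quotient~$m/\rho_\gp$ is a power of~$p$, so
$$
\rho_\gp\in\{3,4,6,12\}\mbox{ on }Y_{12},\qquad
\rho_\gp\in\{2,5,10\}\mbox{ on }Y_{10}.
$$

Take~$\mathcal N=\{n\}$, with~$m=10$ if~$n\in\{3,4,6,12\}$ and~$m=12$
otherwise. For~$n\ge9$ use the curves and forms of
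Section~\ref{sec:dense}. For~$n\le8$ use the lines~$u=a$ and the
form~$F=w_2$; here~\eqref{hypothesis} holds vacuously by
Lemma~\ref{small}. Add the primes which ramify in~$K$ to~$\Sigma$. The
proof of Lemma~\ref{pell} then gives infinitely many pairs on each curve
with~$\rho_\gp\ne n$ for all~$\gp$, and these are dense as before.
\hfill$\square$

\end{document}
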